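# Sharp convergence of EPDiff and its vortons to Euler's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mumford and Michor proved that their two-parameter family of EPDiff equations approximates Euler's equation on $\mathbb R^n$ with error $O(\varepsilon+\eta^2)$, for smooth data and a short time. We show that the error is of order $\varepsilon^2+\eta^2$ if $n\ge3$, and of order $\varepsilon^2\sqrt{\log(1/\varepsilon)}+\eta^2$ if $n=2$. The upper bound holds on every compact interval of the Euler lifespan, for $H^s$ data with $s>n/2+1$. It is uniform in the order of the kernel, up to and including the Gaussian. A matching lower bound holds for every nonzero Euler solution. We also prove convergence of the particle (vorton) solutions. For kernels of finite order, vortons started on a lattice of mesh $h$ converge if and only if $h/\eta\to0$.

## 1. Introduction

### 1.1 The equations

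Let $n\ge2$, $\varepsilon,\eta\in[0,1/3]$ and $p\in[1,\infty]$. Put $g_p(\xi)=(1+|\xi|^2/p)^{-p}$ and $g_\infty(\xi)=e^{-|\xi|^2}$. Let $G$ and $K_\varepsilon$ be the Fourier multipliers with symbols
$$g_p(\eta\xi)\qquad\text{and}\qquad I-\frac{\xi\otimes\xi}{\varepsilon^2+|\xi|^2}.$$
The equation studied in [MM] is
$$\partial_tm+v\cdot\nabla m+(\operatorname{div}v)\,m+\sum_j m_j\nabla v_j=0,\qquad v=GK_\varepsilon m. \tag{1}$$
For $\varepsilon>0$ and $p<\infty$, the operator $GK_\varepsilon$ is the inverse of
$$L_{\varepsilon,\eta}=(I-\tfrac{\eta^2}{p}\Delta)^p(I-\varepsilon^{-2}\nabla\operatorname{div}).$$
For $\varepsilon=0$, $K_0$ is the Leray projection, and $m$ and (1) are read modulo gradients. The case $\varepsilon=\eta=0$ is Euler's equation. By an *$H^s$ solution* we mean a solution with $K_\varepsilon^{1/2}m\in C([0,T];H^s)$.

If $\eta>0$ and $p>n/2+1$, the kernel $\mathcal K$ of $GK_\varepsilon$ is $C^2$. Then (1) has *vorton* solutions $\tilde m=\sum_{\alpha}m_\alpha\delta_{x_\alpha}$, with finitely many terms, where
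$$\dot x_\alpha=\tilde v(x_\alpha),\qquad \dot m_\alpha=-\sum_jm_{\alpha,j}\nabla\tilde v_j(x_\alpha),\qquad \tilde v=\sum_\beta\mathcal K(\cdot-x_\beta)m_\beta. \tag{2}$$

We write $\|\cdot\|_\sigma$ for the $H^\sigma$ norm and $(\cdot,\cdot)$ for the $L^2$ pairing. Also $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$.

### 1.2 Previous results

Let $u$ denote the Euler solution.

* Mumford and Michor [MM, Theorems 4 and 5] proved $\|v-u\|_k\le C(\varepsilon+\eta^2)$ for smooth data, fixed finite $p$, and a short time interval. To my knowledge this is still the best bound when $\varepsilon>0$. It does not apply to vortons.
* For $\varepsilon=0$, $p=1$ and $n=2,3$, which is the Euler-$\alpha$ model, Linshiz and Titi [LT] proved convergence in $H^s$, $s>n/2+1$, on compact intervals of the Euler lifespan. Their rates are $\eta^2$ in $H^{s-2}$ and $\eta$ in $H^{s-1}$. Schindler and Wiedemann [SW] proved the analogue for the inviscid Leray-$\alpha$ model, allowing general kernels. Both models are incompressible.
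* Cotter, Eldering, Holm, Jacobs and Meier [CEHJM, §7] list convergence to Euler's equation in the case $p\to\infty$ as a problem for future work.
* The accuracy of particle methods of type (2) was studied by Cortez [Cor]. For the related vortex blob method, the classical theory [BM, Cot] takes the mesh to be a power, greater than one, of the blob size. Oliver and Shkoller [OS] treat planar Euler-$\alpha$ blobs by a two-step limit.

### 1.3 Results

Fix $s>n/2+1$, $T<\infty$, and any solution $u\in C([0,T];H^s)$ of
$$\partial_tu+u\cdot\nabla u+\nabla P=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0,$$
with $P=\sum_{i,j}(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$. Define the action $S$ by
$$\partial_tS+u\cdot\nabla S=\tfrac12|u|^2-P,\qquad S(0)=0, \tag{3}$$
and put
$$y_\varepsilon=\varepsilon^2\nabla(\varepsilon^2-\Delta)^{-1}S,\qquad \rho(\varepsilon)=\begin{cases}\varepsilon^2,&n\ge3,\\ \varepsilon^2\sqrt{\log(1/\varepsilon)},&n=2,\end{cases}$$
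with $y_0=0$ and $\rho(0)=0$. For an initial momentum $m_0\in L^2$ let $d_\sigma=\|K_\varepsilon^{1/2}(m_0-u_0)\|_\sigma$. This is at most $\|m_0-u_0\|_\sigma$.

**Theorem 1 (convergence).** *There are $\delta,C>0$, depending only on $n,s,T$ and $\sup_t\|u\|_s$, with the following property. If $p\in[1,\infty]$ and $\varepsilon,\eta,d_s\le\delta$, then (1) has a unique $H^s$ solution on $[0,T]$ with initial value $m_0$. For $0\le\sigma\le s-1$ and $0\le t\le T$,*
$$\|v-u+y_\varepsilon\|_\sigma\le C\big(d_\sigma+\varepsilon^2+\eta^{\min(2,s-\sigma)}\big),$$
$$\|v-u\|_\sigma\le C\big(d_\sigma+\rho(\varepsilon)+\eta^{\min(2,s-\sigma)}\big).$$
*Moreover $v\to u$ in $C([0,T];H^s)$ as $\varepsilon,\eta,d_s\to0$, uniformly in $p$.*

In the setting of [MM] one has $v(0)=u_0\in H^\infty$ and $p<\infty$. Then $m_0=G^{-1}u_0$ and $d_\sigma=O(\eta^2)$. So their bound improves to $O(\rho(\varepsilon)+\eta^2)$ in every $H^k$, on every compact interval of the Euler lifespan.

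**Theorem 2 (the rate is exact).** *Let $m_0=u_0\ne0$, $0<t\le T$ and $0\le\sigma\le s-2$. There is $c>0$ such that, for all sufficiently small $\varepsilon,\eta\ge0$ and all $p\in[1,\infty]$,*
$$c\big(\rho(\varepsilon)+\eta^2\big)\le\|v(t)-u(t)\|_\sigma\le C\big(\rho(\varepsilon)+\eta^2\big).$$
*If $n=2$, $\varepsilon\to0$ and $\eta^2=o(\rho(\varepsilon))$, then*
$$\frac{\|v(t)-u(t)\|_\sigma}{\varepsilon^2\sqrt{\log(1/\varepsilon)}}\longrightarrow\frac1{2\pi}\Big(\int_{\mathbb S^1}b(t,\omega)^2\,d\omega\Big)^{1/2},$$
*where*
$$b(t,\omega)=\int_0^t\!\!\int_{\mathbb R^n}\Big(\tfrac12|u|^2+(u\cdot\omega)^2\Big)dx\,d\tau .$$

For vortons we use the energy seminorm $\|\mu\|_*=(\mu,GK_\varepsilon\mu)^{1/2}$. *Lattice data* of mesh $h$ are
$$\tilde m(0)=h^n\sum_{\alpha\in\mathbb Z^n}f(h\alpha)\,\delta_{h\alpha},$$
where $f\in C_c^\infty$ is fixed and either $f=u_0$, or $\varepsilon=0$ and $K_0f=u_0$.

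**Theorem 3 (vortons).** *Fix $p\in(n/2+1,\infty]$, and let $\varepsilon\ge0$ and $\eta>0$ be sufficiently small. The constants below depend only on $u,s,T,p$ and, for lattice data, on $f$.*

*(a) If $p<\infty$, every solution of (2), with any number and arrangement of particles, satisfies*
$$\sup_{[0,T]}\|\tilde v-u\|_0\le C\big(\|\tilde m(0)-u_0\|_*+\rho(\varepsilon)+\eta^2\big).$$

*(b) If $p<\infty$, lattice data with $h\le\eta$ give*
$$\sup_{[0,T]}\|\tilde v-u\|_0\le C\big((h/\eta)^p+\rho(\varepsilon)+\eta^2\big).$$

*(c) If $p=\infty$, lattice data with $h\le\eta/\log(1/\eta)$ give*
$$\sup_{[0,T]}\|\tilde v-u\|_0\le C\big(\rho(\varepsilon)+\eta^2\big).$$

*(d) Let $u_0\neq0$. If lattice data satisfy $\tilde v(0)\to u_0$ in $L^2$ along a sequence with $\varepsilon,\eta,h\to0$, then $h/\eta\to0$.*

The new results are Theorem 1 for $\varepsilon>0$, the lower bounds and the asymptotic formula of Theorem 2, and Theorem 3. At $\varepsilon=0$, Theorem 1 is a routine extension of [LT] to other kernels. The uniformity in $p$ and Theorem 3(c) address the problem in [CEHJM]. I do not claim that the exponent of $h/\eta$ in (b) is optimal. For the Gaussian kernel, a logarithmic gap remains between (c) and (d).

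The proofs treat $\varepsilon^{-1}\operatorname{div}v$ as an extra velocity component. This turns (1) into an Euler-type system with no singular coefficient. The device is in the spirit of the cone formulation of Gallouët and Vialard [GV]. The extra component is of size $\varepsilon$, and the improved rate comes from identifying its leading term as $\varepsilon S$. The function $S$ is the classical gauge function of Oseledets' formulation [Os], in which the momentum is $u-\nabla S$.

## 2. A reformulation

Capital letters $V,W,\Phi,\dots$ denote $\mathbb R^{n+1}$-valued fields on $\mathbb R^n$. The corresponding small letters $v,w,\phi,\dots$ denote their first $n$ components. Let
$$X=\{W:\ \operatorname{div}w=\varepsilon W_{n+1}\}.$$
In every $H^\sigma$, the orthogonal projection $\Pi$ onto $X$ is a Fourier multiplier. Its symbol $\Pi(\xi)$ projects $\mathbb C^{n+1}$ onto the orthogonal complement of $(i\xi,\varepsilon)$. In particular
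$$\Pi(\nabla\chi,\varepsilon\chi)=0\quad\text{for scalar }\chi. \tag{4}$$

To a momentum $m$ associate $W=\Pi(m,0)$. Then
$$w=K_\varepsilon m,\qquad \|W\|_\sigma=\|K_\varepsilon^{1/2}m\|_\sigma,\qquad (W,\Phi)=(m,\phi)\ \text{ for }\Phi\in X.$$
For $\varepsilon>0$ this correspondence is a bijection onto $X$, with inverse $m=w-\varepsilon^{-1}\nabla W_{n+1}$. For $\varepsilon=0$ we have $W=(K_0m,0)$.

Define $[V,\Phi]=v\cdot\nabla\Phi-\phi\cdot\nabla V$. This bracket preserves $X$, because
$$\operatorname{div}(v\cdot\nabla\phi-\phi\cdot\nabla v)=v\cdot\nabla\operatorname{div}\phi-\phi\cdot\nabla\operatorname{div}v.$$
For arbitrary $V,W$, not necessarily in $X$, put
$$B(V,W)=\Pi(v\cdot\nabla W)+N(V,W),$$
$$N(V,W)=\Pi\Big(\varepsilon V_{n+1}W+\Big(\sum_{j=1}^{n+1}W_j\nabla V_j,\,0\Big)\Big).$$
Integration by parts gives
$$(B(V,W),\Phi)=-(W,[V,\Phi])\qquad\text{for }V,\Phi\in X. \tag{5}$$

The weak form of (1) is $(\partial_tm,\phi)=(m,\,v\cdot\nabla\phi-\phi\cdot\nabla v)$. The test fields $\phi$ are arbitrary if $\varepsilon>0$ and divergence free if $\varepsilon=0$. In both cases they are exactly the fields that lift to some $\Phi\in X$. With $V=GW$, the weak form therefore reads
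$$(\partial_tW,\Phi)=(W,[V,\Phi])\qquad\text{for }\Phi\in X\cap H^\infty. \tag{6}$$
By (5), equation (1) is thus equivalent to
$$\partial_tW+B(GW,W)=0,\qquad W\in X. \tag{7}$$
When $\varepsilon=0$, the last component in (7) is simply transported, so it stays zero.

We shall use the elementary bounds
$$0<g_p\le1,\qquad \frac{|\xi|^2}{1+|\xi|^2}\le1-g_p(\xi)\le|\xi|^2, \tag{8}$$
which follow from $1+x\le(1+x/p)^p\le e^x$ for $x\ge0$.

## 3. Uniform estimates

In Sections 3–5, no constant depends on $\varepsilon$, $\eta$ or $p$.

Put $\|f\|_{\mathcal A}=\|\langle\xi\rangle\hat f\|_{L^1}$. Then $\|f\|_{\mathcal A}\le C\|f\|_{s_0}$ for any fixed $s_0>n/2+1$. For a positive weight $a(\xi)$ put $(f,f')_a=(a(D)f,a(D)f')$, with norm $\|f\|_a$. Call a radial weight *$\kappa$-admissible* if $a$ is nondecreasing and $a/\langle\xi\rangle^\kappa$ is nonincreasing in $|\xi|$.

If $a$ is $\kappa$-admissible and $\xi=\theta+\zeta$, then
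$$|a(\xi)-a(\zeta)|\,|\zeta|+a(\xi)\min(\langle\theta\rangle,\langle\zeta\rangle)\le C_\kappa\begin{cases}\langle\theta\rangle\, a(\zeta),&|\theta|\le|\zeta|,\\ a(\theta)\,\langle\zeta\rangle,&|\theta|>|\zeta|.\end{cases} \tag{9}$$
Indeed, $a(\xi)\le2^\kappa\max(a(\theta),a(\zeta))$. This proves (9) except for the first term when $|\theta|\le|\zeta|/2$. There we use the mean value theorem and $|\nabla a|\le\kappa a/\langle\xi\rangle$.

**Lemma 4.** *Let $V,W\in H^s$ and $0\le\sigma\le s-1$.*

*(i) If $a$ is $\kappa$-admissible, $V,W\in H^\infty$ and $W\in X$, then*
$$|(B(V,W),W)_a|\le C_\kappa\big(\|V\|_{\mathcal A}\|W\|_a+\|V\|_a\|W\|_{\mathcal A}\big)\|W\|_a.$$

*(ii) If $W\in X$, then $|(B(V,W),W)_{H^\sigma}|\le C\|V\|_s\|W\|_\sigma^2$.*

*(iii) $\|B(V,W)\|_\sigma\le C\|V\|_\sigma\|W\|_s$.*

*(iv) If $\hat W$ is supported in the unit ball, then*
$$\|B(V,W)\|_{s-1}+\|B(W,V)\|_{s-1}\le C\|\hat W\|_{L^1}\|V\|_s.$$

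*Proof.* Let $\xi=\theta+\zeta$. By (4), $\Pi(\xi)(i\theta,0)=-\Pi(\xi)(i\zeta,\varepsilon)$. This vector therefore has length at most $\min(|\theta|,\langle\zeta\rangle)$. Hence
$$|\widehat{N(V,W)}(\xi)|\le C\int\min(\langle\theta\rangle,\langle\zeta\rangle)\,|\hat V(\theta)|\,|\hat W(\zeta)|\,d\zeta. \tag{10}$$

For $W\in X$ we have
$$(B(V,W),W)_a=(\Gamma,a(D)W)-\tfrac12\int(\operatorname{div}v)\,|a(D)W|^2,$$
where
$$\Gamma=a(D)(v\cdot\nabla W)-v\cdot\nabla a(D)W+a(D)N(V,W).$$
By (10), $|\hat\Gamma(\xi)|$ is at most a constant times the integral of $|\hat V(\theta)||\hat W(\zeta)|$ against the left side of (9). Young's inequality now gives (i).

For (ii), take $a=\langle\xi\rangle^\sigma$. In the region $|\theta|>|\zeta|$ use
$$\langle\theta\rangle^\sigma\langle\zeta\rangle\le\langle\theta\rangle^s\langle\zeta\rangle^{\sigma+1-s},\qquad \|\langle\zeta\rangle^{\sigma+1-s}\hat W\|_{L^1}\le C\|W\|_\sigma.$$
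The second inequality holds because $s-1>n/2$.

Finally, (10) gives
$$|\widehat{B(V,W)}|\le C\,|\hat V|*\big(\langle\cdot\rangle|\hat W|\big).$$
So (iii) follows from the Sobolev product law $H^\sigma\cdot H^{s-1}\subset H^\sigma$, and (iv) follows from Young's inequality. ∎

To control high frequencies we use the weights
$$a_R(\xi)=\langle\xi\rangle^s\min(1,\langle\xi\rangle/R),\qquad R\ge1,$$
a simple form of Tao's frequency envelopes. They are $(s+1)$-admissible, $a_1=\langle\xi\rangle^s$, and
$$\|f\|_{a_R}\le\|f\|_s\le R^s\|f\|_0+\|f\|_{a_R}. \tag{11}$$
As $R\to\infty$, $\|f\|_{a_R}\to0$ uniformly on compact subsets of $H^s$.

**Proposition 5.** *For $W_0\in X\cap H^s$, equation (7) has a unique maximal solution $W\in C([0,T_W);H^s)\cap C^1([0,T_W);H^{s-1})$. If $T_W<\infty$, then $\|W(t)\|_s\to\infty$ as $t\to T_W$. For all $R\ge1$,*
$$\|W(t)\|_{a_R}\le\|W_0\|_{a_R}\exp\Big(C\int_0^t\|W\|_{\mathcal A}\,d\tau\Big),\qquad C=C(n,s). \tag{12}$$

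*Proof.* Let $J_k$ be the Fourier cutoff to $|\xi|\le k$. Solve the ordinary differential equation
$$\partial_tW^k+J_kB(GW^k,W^k)=0,\qquad W^k(0)=J_kW_0$$
in $J_k(X\cap L^2)$. The operator $G$ is a contraction in all our norms, so Lemma 4(i) gives (12) for $W^k$. Taking $R=1$ gives $\|W^k\|_s\le2\|W_0\|_s$ on $I=[0,c/\|W_0\|_s]$.

For two fields $W,W'$ we have
$$B(GW,W)-B(GW',W')=B(GW,W-W')+B(G(W-W'),W').$$
By Lemma 4(ii) and (iii), for $l\ge k$,
$$\frac d{dt}\|W^k-W^l\|_0\le C\|W^k-W^l\|_0+Ck^{1-s}\quad\text{on }I.$$
Thus $(W^k)$ is Cauchy in $C(I;L^2)$. By (11) and (12) it is Cauchy in $C(I;H^s)$. Its limit solves (7) and satisfies (12).

The same $L^2$ estimate proves uniqueness. The length of $I$ depends only on $\|W_0\|_s$, so iteration gives the maximal solution and the blow-up criterion. ∎

## 4. Proof of Theorem 1

### Step 1. The action

Put $\ell=\frac12|u|^2-P$. Since $H^s$ is an algebra, $\ell\in C([0,T];H^s)$. A linear transport equation with velocity and source in $C([0,T];H^s)$, $s>n/2+1$, and with datum in $H^s$, has a unique solution in $C([0,T];H^s)$, bounded in terms of these norms and $T$ [BCD, §3.2]. Hence $S\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$ and $\|S\|_s\le C$.

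Since $u\cdot\nabla S=\operatorname{div}(uS)$, equation (3) gives
$$\hat S(t,\xi)=\int_0^t\Big(\tfrac12\widehat{|u|^2}+\sum_{i,j}\frac{\xi_i\xi_j}{|\xi|^2}\widehat{u_iu_j}-i\xi\cdot\widehat{uS}\Big)d\tau .$$
The functions $u_iu_j$ and $uS$ lie in $C([0,T];L^1)$. Therefore
$$|\hat S(t,\xi)|\le C\quad(0<|\xi|\le1),\qquad \lim_{r\downarrow0}\hat S(t,r\omega)=b(t,\omega), \tag{13}$$
and the limit is uniform in $\omega\in\mathbb S^{n-1}$.

### Step 2. An approximate solution

Put $U=(u,\varepsilon S)$. Then
$$\partial_tU+u\cdot\nabla U=(-\nabla P,\varepsilon\ell),\qquad \sum_jU_j\nabla U_j=\tfrac12\nabla|u|^2+\varepsilon^2S\nabla S.$$
In $\partial_t\Pi U+B(U,U)$, the terms of order $1$ and $\varepsilon$ combine to $\Pi(\nabla\ell,\varepsilon\ell)$, which vanishes by (4). Thus
$$F:=\partial_t\Pi U+B(U,U)=\varepsilon^2\,\Pi\big(SU+(S\nabla S,0)\big),\qquad \|F\|_{s-1}\le C\varepsilon^2. \tag{14}$$

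Next let $Y=U-\Pi U$. Since $\operatorname{div}u=0$,
$$\hat Y=\frac{\varepsilon^2\hat S}{\varepsilon^2+|\xi|^2}\,(i\xi,\varepsilon),\qquad |\hat Y|=\frac{\varepsilon^2|\hat S|}{(\varepsilon^2+|\xi|^2)^{1/2}}.$$
So the first $n$ components of $Y$ are $y_\varepsilon$.

Split $Y=Y^\flat+Y^\sharp$ into the frequencies $|\xi|\le1$ and $|\xi|>1$. We use (13) and the integrability of $|\xi|^{-1}$ near $0$, which holds since $n\ge2$. They give
$$\|\widehat{Y^\flat}\|_{L^1}+\|Y^\sharp\|_s\le C\varepsilon^2,\qquad \|Y^\flat\|_s^2\le C\varepsilon^4\!\int_{|\xi|\le1}\frac{d\xi}{\varepsilon^2+|\xi|^2}\le C\rho(\varepsilon)^2. \tag{15}$$
In particular $\|Y\|_s\le C\rho(\varepsilon)$. Lemma 4(iv) for $Y^\flat$ and Lemma 4(iii) for $Y^\sharp$ give, for any $V\in H^s$,
$$\|B(V,Y)\|_{s-1}+\|B(Y,V)\|_{s-1}\le C\varepsilon^2\|V\|_s. \tag{16}$$
There is no logarithm in (16), even when $n=2$.

### Step 3. The error estimate

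Let $W$ be the maximal solution of (7) with $W_0=\Pi(m_0,0)$. Put $V=GW$ and $Z=W-\Pi U\in X$. Then $\|Z(0)\|_\sigma=d_\sigma$, and
$$W=Z+U-Y,\qquad V-U+Y=GZ-(1-G)\Pi U. \tag{17}$$
Subtracting (14) from (7) gives
$$\partial_tZ+B(V,Z)+B(GZ,U)=B(V,Y)+B(Y,U)+B\big((1-G)\Pi U,U\big)-F. \tag{18}$$

For small $\delta$ we have $\|Z(0)\|_{\mathcal A}\le\frac12$. Consider any interval $[0,T']\subset[0,T]\cap[0,T_W)$ on which $\|Z\|_{\mathcal A}\le1$. There $\|W\|_{\mathcal A}\le C$, so (12) with $R=1$ gives $\|W\|_s\le C$. These constants do not depend on $T'$ or $\delta$.

Let $0\le\sigma\le s-1$ and $\gamma=\min(2,s-\sigma)$. By (8),
$$\|(1-G)\Pi U\|_\sigma\le\eta^\gamma\|U\|_s.$$
Pair (18) with $Z$ in $H^\sigma$. Lemma 4(ii) and (iii), together with (14) and (16), give
$$\frac d{dt}\|Z\|_\sigma^2\le C\|Z\|_\sigma^2+C(\varepsilon^2+\eta^\gamma)\|Z\|_\sigma .$$
By Gronwall's lemma, $\|Z\|_\sigma\le C(d_\sigma+\varepsilon^2+\eta^\gamma)$ on $[0,T']$.

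In particular $\|Z\|_0\le C\delta$, while $\|Z\|_s\le C$. Fix $s_0\in(n/2+1,s)$. Interpolation gives
$$\|Z\|_{\mathcal A}\le C\|Z\|_{s_0}\le C\delta^{1-s_0/s}\le\tfrac12$$
if $\delta$ is small. By continuity and the blow-up criterion, $T_W>T$ and the estimates hold on all of $[0,T]$. With (17) we obtain
$$\|W\|_s\le C,\qquad \|V-U+Y\|_\sigma\le C(d_\sigma+\varepsilon^2+\eta^\gamma)\quad\text{on }[0,T]. \tag{19}$$
Taking the first $n$ components and using (15) proves both estimates of the theorem.

### Step 4. Convergence in $H^s$

By (11), (12) and (19),
$$\|v(t)-u(t)\|_s\le R^s\|v(t)-u(t)\|_0+C\big(\|u_0\|_{a_R}+d_s\big)+\|u(t)\|_{a_R}.$$
Take the supremum over $t$, let $\varepsilon,\eta,d_s\to0$, and then let $R\to\infty$. The last term tends to zero uniformly because $u([0,T])$ is compact in $H^s$. ∎

## 5. Proof of Theorem 2

The upper bound is Theorem 1. It suffices to prove the lower bound for $E=\|v(t)-u(t)\|_0$. Note that $s>2$, so (19) holds with $\sigma=0$ and $\gamma=2$.

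**The term $\eta^2$.** By (5), $(B(V,W),V)=0$. Hence $(W,GW)$ is conserved. By (8),
$$\|v(t)\|_0^2\le(W,GW)=(u_0,Gu_0)\le\|u_0\|_0^2-\eta^2\|\nabla u_0\|_{-1}^2.$$
Since $\|u(t)\|_0=\|u_0\|_0$ and $u_0\ne0$, it follows that
$$E\ge\|u(t)\|_0-\|v(t)\|_0\ge c\eta^2. \tag{20}$$

**The term $\rho(\varepsilon)$ for $n\ge3$.** We have $b(t,\omega)\ge\frac t2\|u_0\|_0^2>0$, so $S(t)\neq0$ by (13). By (15) and (19),
$$\|V_{n+1}-\varepsilon S\|_0\le C(\varepsilon^2+\eta^2).$$
Since $\operatorname{div}(v-u)=\varepsilon V_{n+1}$,
$$E\ge\|\operatorname{div}(v-u)\|_{-1}\ge\varepsilon^2\|S(t)\|_{-1}-C\varepsilon(\varepsilon^2+\eta^2).$$
Thus $E\ge c\rho(\varepsilon)-C\eta^2$ for small $\varepsilon$.

**The term $\rho(\varepsilon)$ for $n=2$.** Here
$$\|y_\varepsilon(t)\|_\sigma^2=\frac{\varepsilon^4}{(2\pi)^2}\int\frac{\langle\xi\rangle^{2\sigma}|\xi|^2}{(\varepsilon^2+|\xi|^2)^2}\,|\hat S(t,\xi)|^2d\xi .$$
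For fixed $r_0>0$, the region $|\xi|>r_0$ contributes $O_{r_0}(\varepsilon^4)$. Also
$$\int_0^{r_0}\frac{r^3\,dr}{(\varepsilon^2+r^2)^2}=\log(1/\varepsilon)+O_{r_0}(1).$$
Let $\varepsilon\to0$ and then $r_0\to0$. By (13),
$$\frac{\|y_\varepsilon(t)\|_\sigma}{\rho(\varepsilon)}\longrightarrow\frac1{2\pi}\Big(\int_{\mathbb S^1}b(t,\omega)^2d\omega\Big)^{1/2}>0.$$
By Theorem 1, $\|v-u+y_\varepsilon\|_\sigma\le C(\varepsilon^2+\eta^2)$, and $\varepsilon^2=o(\rho(\varepsilon))$. This proves the asymptotic formula. It also gives $E\ge c\rho(\varepsilon)-C\eta^2$ for small $\varepsilon$.

In either case, combining with (20) yields $E\ge c'(\rho(\varepsilon)+\eta^2)$. ∎

## 6. Proof of Theorem 3

System (2) is Hamiltonian with energy $\frac12\|\tilde m\|_*^2$. Since $p>n/2+1$, Cauchy–Schwarz in Fourier space gives $\|\tilde v\|_{C^1}\le C_\eta\|\tilde m\|_*$. So solutions of (2) exist for all time; compare [MM, Theorem 2].

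For every $\tau>n/2$ we have $\tilde m\in C([0,T];H^{-\tau})\cap C^1([0,T];H^{-\tau-1})$. Put $\tilde W=\Pi(\tilde m,0)$ and $\tilde V=G\tilde W$. Then $\tilde V\in H^{p+1}$ if $p<\infty$ (take $\tau=p-1$), and $\tilde V\in H^\infty$ if $p=\infty$. By (2),
$$\frac d{dt}\sum_\alpha m_\alpha\cdot\phi(x_\alpha)=\sum_\alpha m_\alpha\cdot(\tilde v\cdot\nabla\phi-\phi\cdot\nabla\tilde v)(x_\alpha).$$
So $\tilde W$ satisfies (6), for all $\Phi\in X\cap H^k$ with $k>n/2+1$.

Let $W$ be the solution from Theorem 1 with $m_0=u_0$, and put $V=GW$. Then $\|W\|_s\le C$ and $\|v-u\|_0\le C(\rho(\varepsilon)+\eta^2)$. It remains to estimate $\tilde v-v$.

Put $\Theta=\tilde W-W$, so that $\|\tilde v-v\|_0\le\|G\Theta\|_0$. Subtracting the two weak equations gives two equivalent identities:
$$(\partial_t\Theta,\Phi)=(\Theta,[V,\Phi])+(\tilde W,[G\Theta,\Phi]), \tag{21}$$
$$(\partial_t\Theta,\Phi)=(\Theta,[\tilde V,\Phi])+(W,[G\Theta,\Phi]). \tag{22}$$

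### Part (a)

We use a modulated energy, in the spirit of [Se]. Take $\Phi=G\Theta\in X\cap H^{p+1}$ in (21). The last term vanishes, and this is why no smallness or separation condition on the particles is needed.

Let $A(\xi)=g_p(\eta\xi)^{-1/2}$. Then $(\Theta,G\Theta)=\|\Phi\|_A^2$. Since $\Theta\in C^1([0,T];H^{-p})$,
$$\frac12\frac d{dt}\|\Phi\|_A^2=(\Phi,[V,\Phi])_A .$$
Integrating by parts as in Lemma 4, and writing $\xi=\theta+\zeta$, we get
$$|(\Phi,[V,\Phi])_A|\le\tfrac12\|\operatorname{div}v\|_{L^\infty}\|\Phi\|_A^2+C_n\iint Q(\theta,\zeta)\,|\hat V(\theta)|\,|\hat\Phi(\zeta)|\,A(\xi)|\hat\Phi(\xi)|\,d\theta\, d\zeta, \tag{23}$$
where
$$Q(\theta,\zeta)=|A(\xi)-A(\zeta)|\,|\zeta|+A(\xi)|\theta|.$$

The weight $A$ is $p$-admissible, because $\eta^2/p\le1$. Also $A\ge1$. By (9) and the bound $A(\xi)\le2^pA(\theta)A(\zeta)$,
$$Q(\theta,\zeta)\le C_p\langle\theta\rangle A(\theta)A(\zeta).$$
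Young's inequality gives
$$|(\Phi,[V,\Phi])_A|\le C\|A(D)V\|_{\mathcal A}\|\Phi\|_A^2.$$
Now $A(D)V=G^{1/2}W$, so $\|A(D)V\|_{\mathcal A}\le\|W\|_{\mathcal A}\le C$. By Gronwall's lemma,
$$\|G\Theta(t)\|_0\le\|\Phi(t)\|_A\le C\|\Phi(0)\|_A=C\|\tilde m(0)-u_0\|_*.$$
This proves (a).

### Part (b)

Put $\mu=\tilde m(0)-f$. For both kinds of lattice data, $\Theta(0)=\Pi(\mu,0)$. By Poisson summation,
$$\hat\mu(\xi)=\sum_{j\in\mathbb Z^n\setminus\{0\}}\hat f(\xi-2\pi j/h). \tag{24}$$
Since $\hat f$ is a Schwartz function, $|\hat\mu|\le C$ uniformly for $h\le1$.

For $j\ne0$, Peetre's inequality gives
$$g_p(\eta\xi)\le C\Big(\frac h{\eta|j|}\Big)^{2p}\langle\xi-2\pi j/h\rangle^{2p}.$$
Bound one factor of $|\hat\mu|^2$ by a constant and the other by (24). Then
$$\|\tilde m(0)-u_0\|_*^2\le C\sum_{j\ne0}\int g_p(\eta\xi)\,|\hat f(\xi-2\pi j/h)|\,d\xi\le C\Big(\frac h\eta\Big)^{2p}\sum_{j\ne0}|j|^{-2p}.$$
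The series converges because $2p>n$. So (b) follows from (a).

### Part (c)

The Gaussian energy weight is not admissible. We use instead an exponential weight with a time-dependent radius, as in analyticity estimates for Euler's equation [LO]. Put
$$A(t,\xi)=e^{\lambda(t)\langle\eta\xi\rangle},\qquad\lambda(t)=(n+2)e^{Lt},\qquad\Lambda=\lambda(T)+1,$$
where $L$ will be fixed below, independently of $\varepsilon,\eta,h$. Set
$$\Phi=A(t,D)^{-2}\Theta,\qquad\mathcal E=\|\Phi\|_A=\|A(t,D)^{-1}\Theta\|_0,\qquad\mathcal D=\|\langle\eta D\rangle^{1/2}\Phi\|_A\ge\mathcal E.$$
By (22) and (5),
$$\frac12\frac d{dt}\mathcal E^2=-L\lambda\mathcal D^2+(\Phi,[\tilde V,\Phi])_A-(B(G\Theta,W),\Phi). \tag{25}$$

**The last term.** Since $g_\infty(\eta\xi)A(t,\xi)\le C_\Lambda$, we have $\|G\Theta\|_0\le C_\Lambda\mathcal E$. Also $\|\Phi\|_0\le\mathcal E$. By Lemma 4(iii) with $\sigma=0$, the last term of (25) is bounded by $C_\Lambda\mathcal E^2$.

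**The middle term.** For $\xi=\theta+\zeta$ we have $|\langle\eta\xi\rangle-\langle\eta\zeta\rangle|\le\eta|\theta|$. Hence
$$A(\xi)\le e^{\lambda\eta|\theta|}A(\zeta),\qquad|A(\xi)-A(\zeta)|\le\lambda\eta|\theta|\,e^{\lambda\eta|\theta|}A(\zeta),$$
$$\eta|\zeta|\le e^{\eta|\theta|}\langle\eta\zeta\rangle^{1/2}\langle\eta\xi\rangle^{1/2}.$$
It follows that
$$Q(\theta,\zeta)\le2\lambda|\theta|e^{\Lambda\eta|\theta|}A(\zeta)\langle\eta\zeta\rangle^{1/2}\langle\eta\xi\rangle^{1/2}.$$
Inequality (23) holds for the present weight too, with $\tilde V$ in place of $V$. It gives
$$|(\Phi,[\tilde V,\Phi])_A|\le C_0\,\lambda\,\nu(\tilde V)\,\mathcal D^2,\qquad \nu(\Psi):=\int|\xi|e^{\Lambda\eta|\xi|}|\hat\Psi(\xi)|\,d\xi,$$
where $C_0$ depends only on $n$.

Write $\tilde V=GW+G\Theta$. Let $M$ be a bound for $\|W\|_{\mathcal A}$ on $[0,T]$ that is independent of $\varepsilon$ and $\eta$. Split the integral for $\nu(GW)$ at $|\xi|=1/(\Lambda\eta)$, and use Cauchy–Schwarz and $\|W\|_s\le C$ on the outer part. This gives
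$$\nu(GW)\le3M+C_\Lambda\eta^{s-1-n/2}.$$
Cauchy–Schwarz and scaling also give
$$\nu(G\Theta)\le C_\Lambda\eta^{-1-n/2}\mathcal E.$$

Now fix $L=C_0(3M+1)$, which fixes $\Lambda$. If $\eta$ is small, then $\nu(\tilde V)\le3M+1$ as long as
$$\mathcal E\le\eta^{n/2+2}. \tag{26}$$
While (26) holds, the first two terms on the right of (25) have nonpositive sum. Hence $\mathcal E(t)\le C\mathcal E(0)$.

**The initial value.** We have
$$\mathcal E(0)^2\le C\int e^{-2(n+2)\eta|\xi|}|\hat\mu(\xi)|^2d\xi.$$
On $|\xi|\le\pi/h$, (24) gives $|\hat\mu|\le C_kh^k$ for every $k$. Since $h\le\eta$, this region contributes $O(\eta^{n+6})$. Since $\eta/h\ge\log(1/\eta)$, the region $|\xi|>\pi/h$ contributes at most
$$C\eta^{-n}e^{-(n+2)\pi\eta/h}\le C\eta^{3(n+2)-n}\le C\eta^{n+6}.$$
So $\mathcal E(0)\le C\eta^{n/2+3}$. For small $\eta$, continuity shows that (26) holds on all of $[0,T]$. Therefore
$$\sup_{[0,T]}\|\tilde v-v\|_0\le C\eta^{n/2+3}.$$
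This proves (c). The right side is $o(\eta^2)$, so the $L^2$ lower bound of Theorem 2 holds for these vortons as well.

### Part (d)

Suppose that $h/\eta\not\to0$. Along a subsequence, $\eta/h\to\beta\in[0,\infty)$. The Fourier transform of $\tilde m(0)$ is $(2\pi/h)\mathbb Z^n$-periodic and converges pointwise to $\hat f$. So for each coordinate vector $\mathbf e_i$ and each fixed $\zeta$,
$$\widehat{\tilde v(0)}\big(\zeta+2\pi\mathbf e_i/h\big)\longrightarrow g_p(2\pi\beta\mathbf e_i)\,(I-\mathbf e_i\otimes\mathbf e_i)\hat f(\zeta).$$

Since $f\ne0$, for $i=1$ or $i=2$ the limit has positive $L^2$ norm on some ball. The $L^2$ norm of $\hat u_0(\cdot+2\pi\mathbf e_i/h)$ on that ball tends to zero. Fatou's lemma gives $\liminf\|\tilde v(0)-u_0\|_0>0$ along the subsequence, a contradiction. ∎

**Remark (random vortons).** Part (a) needs no lattice structure. Let $f\neq0$ be as in the definition of lattice data. Choose $N$ independent points $x_\alpha(0)$ with density $|f|/\|f\|_{L^1}$, and set $m_\alpha(0)=N^{-1}\|f\|_{L^1}(f/|f|)(x_\alpha(0))$. Then $\tilde m(0)$ has mean $f$, and independence gives
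$$\mathbb E\|\tilde m(0)-f\|_*^2\le N^{-1}\|f\|_{L^1}^2|\mathcal K(0)|\le C(N\eta^n)^{-1}.$$
So for finite $p>n/2+1$,
$$\mathbb E\sup_{[0,T]}\|\tilde v-u\|_0\le C\big((N\eta^n)^{-1/2}+\rho(\varepsilon)+\eta^2\big).$$
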